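\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CJ}{\widehat{\mathcal{C}}_J}
\newcommand{\DK}{\widehat{\mathcal{D}}_K}
\newcommand{\DKp}{\widehat{\mathcal{D}'}_{K'}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}

\title{Separating families and morphisms of local fibrations}
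\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartoli and Caramello that a morphism of sites between local fibrations induces a morphism of relative toposes exactly when it preserves locally cartesian arrows. The theorem amounts to the invertibility of a comparison arrow in two variables. Its domain and codomain preserve colimits in each variable, so it can be tested on separating families, and the definition of a local fibration supplies the family that is needed. No cofinality or zig-zag argument is involved. The same proof covers functors which are merely continuous. It also yields the relative and the indexed weak Diaconescu theorems for local fibrations, and the local connectedness of the morphism induced by a continuous local fibration.
\end{abstract}

\tableofcontents

\section{Introduction}

A topos over a base can be presented by a site lying over a site for the base. Giraud \cite{Giraud} used cartesian stacks for this purpose, and Caramello and Zanfa \cite{CZ} developed the theory of \emph{relative sites}, which allows arbitrary fibrations and finer topologies. In such a presentation the structure morphism comes from a comorphism of sites, whereas a map between two presentations is a morphism of sites. The two kinds of functor act on toposes in opposite directions, so a commutative triangle of sites need not induce a commutative triangle of toposes.

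Bartoli and Caramello showed in \cite{BC23} that it does when the morphism of sites is a morphism of fibrations. In \cite{BC25} they introduced \emph{locally cartesian arrows} and \emph{local fibrations}, and obtained a condition which is both necessary and sufficient: a morphism of sites between local fibrations induces a morphism of relative toposes if and only if it preserves locally cartesian arrows (Theorem 4.3.1 there). They extended this to a varying base in \cite{BCprod}.

The substance of the theorem is that a certain functor between canonical stacks, the \emph{$\eta$-extension}, preserves all cartesian arrows as soon as it preserves those coming from the site. Two proofs of this are given in \cite{BC25}. The first, in Subsections 4.1--4.3, pulls a cartesian arrow back along a covering, and then expresses each piece as the colimit of a specific diagram of locally cartesian arrows. It needs a descent property for cartesian arrows, a cofinality theorem for that diagram, and a converse to the latter. The second, in Subsection 6.3, applies to all continuous functors. It computes a comparison map of presheaves, and proves it locally surjective and locally injective by successive refinements of coverings and the construction of zig-zags.

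In this paper we replace both arguments by the following observation. Fix an object $d$ of the total site. The comparison arrow measuring whether a cartesian arrow into $\eta(d)$ is preserved is a natural transformation between two colimit-preserving functors, defined on a slice of the \emph{base} topos. The hypothesis says that it is invertible at the images of the locally cartesian arrows into $d$. The definition of a local fibration implies that these objects separate the slice. Hence it is invertible everywhere. We never have to know which arrows between the separating objects come from the site, and this is the question that the cofinality and zig-zag arguments have to answer. A second test on a separating family then removes the restriction to codomains of the form $\eta(d)$.

The definitions and the theorems are due to Bartoli and Caramello, and our contribution is the proof. Testing a natural transformation on generators is a standard device. In this subject it is used in Proposition 4.53 of \cite{Car}, and in the proof of Proposition 6.3.1 of \cite{BC25}, which already reduces to generators in the variable of our second test. The coverings behind our first test appear in the proof of Proposition 4.2.1 of \cite{BC25}. What we add is their use as a separating family in the base variable. The proof of the main theorem takes only definitions from these papers, and otherwise relies on elementary facts about sheaves.

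The paper is organized as follows.

Section \ref{sec:prelim} fixes the notation, and recalls local fibrations and $\eta$-extensions.

Section \ref{sec:main} contains the proof. We exhibit the two separating families, test the comparison arrow on them, and obtain the characterization as Theorem \ref{thm:main}. It comes out together with its version for continuous functors, and the target is allowed to be any comorphism of sites.

Section \ref{sec:cons}, on which the main theorem does not depend, derives the two Diaconescu theorems of \cite{BC25} and the local connectedness of continuous local fibrations.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{BC25}. Toposes are Grothendieck toposes, and sites are small or, more generally, small-generated.

\subsection{Sites and relative toposes}

For a site $(\cC,J)$ we write $\CJ$ for the topos of sheaves, $a_J$ for sheafification, and $l:\cC\to\CJ$ for the sheafified Yoneda functor. Sections of a sheaf $X$ over $c$ are identified with arrows $lc\to X$.

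We use the following standard facts (Expos\'es II--IV of \cite{SGA4}). In a topos, an arrow which is monic and epic is invertible. Slices of a topos are toposes, their colimits are computed on domains, and pullback functors preserve colimits. A colimit-preserving functor between toposes has a right adjoint.

A functor $A:(\cD,K)\to(\cD',K')$ is \emph{continuous} if precomposition with $A\op$ preserves sheaves. This precomposition then has a left adjoint $\Sh(A)^*:\DK\to\DKp$, and we identify $\Sh(A)^*l$ with $lA$. If $\Sh(A)^*$ also preserves finite limits, $A$ is a \emph{morphism of sites}, and $\Sh(A)$ denotes the resulting geometric morphism.

A functor $p:(\cD,K)\to(\cC,J)$ is a \emph{comorphism of sites} if every $J$-covering sieve on an object $pd$ contains the image of a $K$-covering sieve on $d$. It induces a geometric morphism $C_p:\DK\to\CJ$, whose inverse image we abbreviate to $p^*$:
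\[
p^*X=a_K(X\circ p\op).
\]
The identity of $pd$ defines a section
\[
\eta_d:ld\longrightarrow p^*lpd,
\]
which is natural in $d$. More generally, an element $x\in X(pd)$, seen as an arrow $x:lpd\to X$, defines the section $p^*(x)\,\eta_d:ld\to p^*X$.

A \emph{relative topos} over $\CJ$ is a geometric morphism $f:\cF\to\CJ$. A \emph{morphism of relative toposes} $[f]\to[C_p]$ is a geometric morphism $g:\cF\to\DK$ together with an isomorphism $g^*p^*\cong f^*$.

\subsection{Canonical stack, local fibrations}

The \emph{canonical stack} of $f:\cF\to\CJ$ is the comma category $(\cF/f^*)$, fibred over $\CJ$. Its objects are the triples $(U,X,\alpha:U\to f^*X)$, and its arrows are the commutative squares
\[
\begin{tikzcd}
V \arrow[r] \arrow[d] & U \arrow[d,"\alpha"] \\
f^*Y \arrow[r,"f^*h"'] & f^*X
\end{tikzcd}
\]
with $h:Y\to X$. Such an arrow is cartesian exactly when the square is a pullback. A \emph{morphism of fibrations} is a functor over the base which preserves cartesian arrows.

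For a comorphism of sites $p$, the arrows $\eta_d$ define a functor
\[
\eta:\cD\longrightarrow(\DK/p^*),\qquad \eta(d)=(ld,\,lpd,\,\eta_d).
\]

\begin{defn}[Section 3 of \cite{BC25}]
Let $p:(\cD,K)\to(\cC,J)$ and $p':(\cD',K')\to(\cC,J)$ be comorphisms of sites.
\begin{enumerate}[(a)]
\item An arrow $u$ of $\cD$ is \emph{locally cartesian} if $\eta(u)$ is cartesian.
\item The comorphism $p$ is a \emph{local fibration} if every arrow $g:c\to pd$ admits a $J$-covering family $(g_i:pd_i\to c)_i$ and locally cartesian arrows $u_i:d_i\to d$ with $gg_i=p(u_i)$.
\item A functor $A:\cD\to\cD'$ with $p'A\cong p$ is a \emph{morphism of local fibrations} if it preserves locally cartesian arrows.
\end{enumerate}
\end{defn}

\subsection{The $\eta$-extension}\label{subsec:eta}

Let $p:(\cD,K)\to(\cC,J)$ be a comorphism of sites, $f:\cF\to\CJ$ a relative topos, and $L:\DK\to\cF$ a colimit-preserving functor. Any natural transformation $\theta:Lp^*\Rightarrow f^*$ gives a functor over $\CJ$,
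\[
\widetilde L:(\DK/p^*)\longrightarrow(\cF/f^*),\qquad
\widetilde L(U,X,\alpha)=(LU,\,X,\,\theta_X\circ L\alpha).
\]
The transformations $\theta$ can be described on the site. For geometric morphisms, this description is in Section 4.2 of \cite{CZ}.

\begin{prop}\label{prop:mate}
For every natural transformation $\lambda:Ll\Rightarrow f^*lp$ there is a unique $\theta:Lp^*\Rightarrow f^*$ such that $\theta_{lpd}\circ L\eta_d=\lambda_d$ for all $d$.
\end{prop}

\begin{proof}
The right adjoint of $L$ sends $V$ to the sheaf $\cF(Ll-,V)$. So, by the universal property of $a_K$, an arrow $Lp^*X\to V$ amounts to a family of arrows $Lld\to V$, indexed by the $x\in X(pd)$ and natural in $d$, namely its composites with the $L(p^*(x)\eta_d)$. Naturality of $\theta$ forces
\begin{equation}\label{eq:theta}
\theta_X\circ L(p^*(x)\eta_d)=f^*(x)\circ\lambda_d .
\end{equation}
The right-hand side is such a family, so it defines $\theta_X$. It is natural in $X$, and $x=1_{lpd}$ gives the required equation.
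\end{proof}

Now let $p':(\cD',K')\to(\cC,J)$ be a second comorphism, with functor $\eta'$. Let $A:(\cD,K)\to(\cD',K')$ be continuous, and let $\phi:p'A\Rightarrow p$ be an isomorphism. We take
\[
f=C_{p'},\qquad L=\Sh(A)^*,\qquad \lambda_d=p'^*(l\phi_d)\circ\eta'_{Ad}.
\]
By \eqref{eq:theta}, the resulting $\theta$ carries the section defined by $x\in X(pd)$ to the section defined by $X(\phi_d)(x)\in X(p'Ad)$. It is therefore the sheafified mate of $\phi$, denoted in \cite{BC23,BC25} by
\[
\widetilde\phi:\Sh(A)^*C_p^*\Longrightarrow C_{p'}^* .
\]
The functor $\widetilde L$ is then the \emph{$\eta$-extension} $\widetilde A^*$ of $A$. Since $\widetilde A^*\eta(d)=(lAd,lpd,\lambda_d)$, the pairs $(1,l\phi_d)$ form a natural isomorphism
\begin{equation}\label{eq:ext}
\eta'A\;\cong\;\widetilde A^*\eta .
\end{equation}

As in Proposition 2.3.1 of \cite{BC25}, a morphism of sites $A$ is said to \emph{induce a morphism of relative toposes} when $\widetilde\phi$ is invertible.

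\section{Separating families and morphisms of relative toposes}\label{sec:main}

Throughout this section, $p:(\cD,K)\to(\cC,J)$ is a comorphism of sites.

\subsection{Two separating families}

A class of objects of a topos is \emph{separating} if every object is covered by its members, that is, receives a jointly epimorphic family of arrows from them. We begin with a standard fact.

\begin{prop}\label{prop:test}
Let $\nu:M\Rightarrow N$ be a natural transformation between colimit-preserving functors from one topos to another. If $\nu$ is invertible on a separating class, then it is invertible.
\end{prop}

\begin{proof}
Let $\nu':N'\Rightarrow M'$ be the induced transformation between the right adjoints. The adjunctions identify $\Hom(W,\nu'_V)$ with $\Hom(\nu_W,V)$ for all $W$ and $V$. Thus $\Hom(W,\nu'_V)$ is bijective for $W$ in the separating class. Injectivity of these maps makes $\nu'_V$ monic, and surjectivity makes it epic. So $\nu'$ is invertible, and hence so is $\nu$.
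\end{proof}

The next proposition is the only place where the lifting property of a local fibration is used.

\begin{prop}\label{prop:sep}
Let $X$ be an object of $\CJ$ and $d$ an object of $\cD$.
\begin{enumerate}[(i)]
\item The arrows $p^*(x)\eta_e:le\to p^*X$, for $e$ in $\cD$ and $x\in X(pe)$, form a separating class in $\DK/p^*X$.
\item If $p$ is a local fibration, the arrows $lp(u):lpd'\to lpd$, for $u:d'\to d$ locally cartesian, form a separating class in $\CJ/lpd$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be a presheaf on any site, with sheafification $aP$. Every sheaf is covered by objects $le$, and every section of $aP$ comes locally from $P$. So the arrows $le\to aP$ defined by elements of $P$ separate the slice over $aP$.

Taking $P=X\circ p\op$ gives (i). Taking $P=\cC(-,pd)$ shows that the arrows $l(g)$, for $g:c\to pd$, separate $\CJ/lpd$. By the definition of a local fibration, each $l(g)$ is covered in this slice by objects $lp(u_i)$ with $u_i$ locally cartesian. This gives (ii).
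\end{proof}

\subsection{The comparison arrow}

We fix a relative topos $f:\cF\to\CJ$, a colimit-preserving functor $L:\DK\to\cF$, and a natural transformation $\theta:Lp^*\Rightarrow f^*$. For $\alpha:U\to p^*X$ and $h:Y\to X$, consider the arrow
\[
\nu(\alpha,h)=(L\pr_1,\ \theta_Y\circ L\pr_2):\quad
L(U\times_{p^*X}p^*Y)\longrightarrow LU\times_{f^*X}f^*Y,
\]
where $LU$ lies over $f^*X$ through $\theta_X\circ L\alpha$. It has two properties.

\begin{enumerate}[(A)]
\item The functor $\widetilde L$ sends a cartesian arrow over $h$ with codomain $(U,X,\alpha)$ to a cartesian arrow if and only if $\nu(\alpha,h)$ is invertible. Indeed, $\nu(\alpha,h)$ is the arrow from the corner of the image square to the pullback.
\item For fixed $X$, the arrow $\nu(\alpha,h)$ is natural in $\alpha\in\DK/p^*X$ and in $h\in\CJ/X$. Its domain and codomain preserve colimits in each of these variables separately, because $L$, $p^*$, $f^*$ and pullback functors preserve colimits.
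\end{enumerate}

\begin{thm}\label{thm:key}
Let $p$ be a local fibration. Then $\widetilde L$ is a morphism of fibrations if and only if $\widetilde L\eta(u)$ is cartesian for every locally cartesian arrow $u$.
\end{thm}

\begin{proof}
The condition is necessary, since $\eta(u)$ is cartesian. Assume that it holds. By (A), we have to show that every $\nu(\alpha,h)$ is invertible.

\emph{Step 1: $\alpha=\eta_d$.} If $u:d'\to d$ is locally cartesian, then $\eta(u)$ is a cartesian arrow over $lp(u)$ with codomain $\eta(d)$. By the hypothesis and (A), the arrow $\nu(\eta_d,lp(u))$ is invertible. The objects $lp(u)$ separate $\CJ/lpd$ by Proposition \ref{prop:sep}(ii). So, by (B) and Proposition \ref{prop:test}, $\nu(\eta_d,h)$ is invertible for every $h:Y\to lpd$.

\emph{Step 2: $\alpha=p^*(x)\eta_d$.} Put $Z=lpd$, so that $x:Z\to X$. Given $h:Y\to X$, let $h':Y'\to Z$ be its pullback along $x$. The functors $p^*$ and $f^*$ preserve this pullback, and $\theta_X\circ L\alpha=f^*(x)\circ\theta_Z\circ L\eta_d$. By pasting of pullbacks, the projection $Y'\to Y$ therefore induces the vertical isomorphisms in the square
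\[
\begin{tikzcd}[column sep=large]
L(ld\times_{p^*Z}p^*Y') \arrow[r,"{\nu(\eta_d,h')}"] \arrow[d,"\cong"'] & Lld\times_{f^*Z}f^*Y' \arrow[d,"\cong"] \\
L(ld\times_{p^*X}p^*Y) \arrow[r,"{\nu(\alpha,h)}"'] & Lld\times_{f^*X}f^*Y ,
\end{tikzcd}
\]
which commutes by naturality of $\theta$. The top arrow is invertible by Step 1, hence so is the bottom one.

\emph{Step 3: $\alpha$ arbitrary.} Fix $h:Y\to X$. The objects treated in Step 2 separate $\DK/p^*X$ by Proposition \ref{prop:sep}(i). So, by (B) and Proposition \ref{prop:test}, $\nu(\alpha,h)$ is invertible for every $\alpha$.
\end{proof}

The link with relative toposes is formal. It goes back to Proposition 3.4 of \cite{BC23}.

\begin{prop}\label{prop:lex}
Suppose that $L$ preserves finite limits. Then $\widetilde L$ is a morphism of fibrations if and only if $\theta$ is invertible.
\end{prop}

\begin{proof}
If $\theta$ is invertible, the image of a pullback square under $\widetilde L$ is isomorphic to its image under $L$, which is a pullback. Conversely, take $X$ and $U$ terminal. Since $LU$ is then terminal, $\nu(\alpha,h)$ is the arrow $\theta_Y:Lp^*Y\to f^*Y$, and (A) shows that it is invertible.
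\end{proof}

\subsection{The characterization}

We now obtain Theorem 4.3.1 of \cite{BC25}.

\begin{thm}\label{thm:main}
Let $p:(\cD,K)\to(\cC,J)$ be a local fibration, and let $p':(\cD',K')\to(\cC,J)$ be a local fibration or, more generally, any comorphism of sites. For a morphism of sites $A:(\cD,K)\to(\cD',K')$ with an isomorphism $\phi:p'A\cong p$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $A$ induces a morphism of relative toposes $\Sh(A):[C_{p'}]\to[C_p]$;
\item $\widetilde A^*$ is a morphism of fibrations;
\item $A$ preserves locally cartesian arrows.
\end{enumerate}
Conditions (ii) and (iii) remain equivalent when $A$ is only assumed to be continuous.
\end{thm}

\begin{proof}
Take $L=\Sh(A)^*$ and $\theta=\widetilde\phi$. By \eqref{eq:ext}, the arrow $A(u)$ is locally cartesian exactly when $\widetilde A^*\eta(u)$ is cartesian. So the equivalence of (ii) and (iii) is Theorem \ref{thm:key}. When $A$ is a morphism of sites, the equivalence of (i) and (ii) is Proposition \ref{prop:lex}.
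\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item Let $p$ be a relative site, that is, a comorphism which is a fibration. An arrow $u:d'\to d$ is cartesian when
\[
\cD(-,d')\cong\cD(-,d)\times_{\cC(p-,pd)}\cC(p-,pd').
\]
Sheafification turns this pullback into the square $\eta(u)$, so cartesian arrows are locally cartesian. They already provide the liftings in Proposition \ref{prop:sep}(ii), so Step 1 only needs the hypothesis for them. Hence a morphism of sites between relative sites which is a morphism of fibrations induces a morphism of relative toposes, as first proved in \cite{BC23}.

\item The base may vary, as in Theorem 3.5 of \cite{BCprod}. Let $p'$ be a comorphism towards $(\cC',J')$, let $B:(\cC,J)\to(\cC',J')$ be a morphism of sites, and let $\phi:p'A\cong Bp$. Take $f=\Sh(B)\circ C_{p'}$, with $\lambda$ given by the same formula as before. The squares $\widetilde L\eta(u)$ and $\eta'(Au)$ are again isomorphic. So a morphism of sites $A$ preserves locally cartesian arrows if and only if $\theta:\Sh(A)^*C_p^*\Rightarrow C_{p'}^*\Sh(B)^*$ is invertible.

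\item One may also consider the canonical stacks over $\cC$ rather than over $\CJ$. The resulting form of (ii) is implied by (ii). It implies (iii), because $\eta$ takes values over objects $lc$. So it is equivalent to both.
\end{enumerate}
\end{remarks}

\section{Diaconescu's theorems and local connectedness}\label{sec:cons}

In this section $p:(\cD,K)\to(\cC,J)$ is a local fibration and $f:\cF\to\CJ$ is a relative topos. We apply the preceding results to particular targets.

\subsection{The relative Diaconescu theorem}

The \emph{canonical relative site} of $f$ over $\cC$ is the category $(\cF/f^*l)$ of triples $(U,c,\alpha:U\to f^*lc)$, with its projections $q$ to $\cF$ and $\pi_f$ to $\cC$. A sieve is covering for its topology $J_f$ when its image under $q$ is jointly epimorphic.

We use the following known facts (Theorem 3.16 of \cite{Car}; see also Theorem 8.2.5 of \cite{CZ} and Subsection 2.2 of \cite{BC23}). This site is small-generated, $\pi_f$ is a fibration and a comorphism of sites, and $V\mapsto\cF(q-,V)$ is an equivalence from $\cF$ to the topos of $J_f$-sheaves. Under this equivalence, the functor $l$ of the site becomes $q$. The next proposition is also known (compare Subsection 3.1 of \cite{BC25}); we include a proof because we need the identification of $\eta$.

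\begin{prop}\label{prop:canonical}
Under this equivalence, $C_{\pi_f}$ is identified with $f$, and the arrow $\eta_{(U,c,\alpha)}$ with $\alpha$. In particular, the locally cartesian arrows for $\pi_f$ are the pullback squares.
\end{prop}

\begin{proof}
For $X$ in $\CJ$, let $\kappa:X\circ\pi_f\op\to\cF(q-,f^*X)$ send $x\in X(c)$, at the object $(U,c,\alpha)$, to $f^*(x)\alpha$. This is natural in $X$, and it sends $1_{lc}$ to $\alpha$. So it suffices to show that $\kappa$ is locally bijective.

Suppose that $\alpha$ factors as $U\to f^*S\to f^*lc$, for an arrow $S\to lc$. Cover $S$ by arrows $s_i:lc_i\to S$ lying over arrows $c_i\to c$ of $\cC$. Pulling back the $f^*s_i$ along $U\to f^*S$ gives a $J_f$-covering of $(U,c,\alpha)$ by objects $(U_i,c_i,\alpha_i)$.

Given $\beta:U\to f^*X$, take $S=lc\times X$ with the factorization $(\alpha,\beta)$. The restriction of $\beta$ to $U_i$ is then the image under $\kappa$ of the second component of $s_i$. Given $x_1,x_2\in X(c)$ with the same image under $\kappa$, take for $S$ their equalizer. They then agree on each $c_i$.
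\end{proof}

A functor $A:\cD\to(\cF/f^*l)$ over $\cC$ consists of a functor $G=qA$ and a natural transformation $\lambda:G\Rightarrow f^*lp$. (Since $\pi_f$ is a fibration, we lose nothing by asking that $\pi_fA=p$.) It is continuous exactly when all the $\cF(G-,V)$ are $K$-sheaves. Such functors $G$ are equivalent, through $G=Ll$, to colimit-preserving functors $L:\DK\to\cF$ (Expos\'e III, \S1 of \cite{SGA4}). Proposition \ref{prop:mate} thus gives an equivalence
\begin{equation}\label{eq:dict}
\{\text{continuous }A:\cD\to(\cF/f^*l)\text{ over }\cC\}\;\simeq\;\{\text{pairs }(L,\theta)\}.
\end{equation}
The arrows on the left are the natural transformations over $\cC$. Those on the right are the $\sigma:L\Rightarrow L'$ with $\theta'\circ\sigma p^*=\theta$. By the uniqueness in Proposition \ref{prop:mate}, this equation is equivalent to $\lambda'\circ\sigma l=\lambda$. By Proposition \ref{prop:canonical}, we have $L=\Sh(A)^*$ and $\widetilde L=\widetilde A^*$.

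The following is Theorem 4.3.3 of \cite{BC25}.

\begin{thm}\label{thm:diac}
The category of morphisms of relative toposes $[f]\to[C_p]$ is equivalent to the category of morphisms of local fibrations $A:(\cD,K)\to((\cF/f^*l),J_f)$ which are morphisms of sites. These are exactly the relatively flat functors, that is, the continuous morphisms of local fibrations for which $\widetilde A^*$ is a morphism of fibrations preserving finite limits in each fibre.
\end{thm}

\begin{proof}
Under \eqref{eq:dict}, $A$ is a morphism of sites when $L$ preserves finite limits. In that case, by Theorem \ref{thm:main}, it is a morphism of local fibrations exactly when $\theta$ is invertible. Pairs with these two properties are the morphisms of relative toposes.

For such a pair, $\widetilde L$ is a morphism of fibrations, and on each fibre it is the functor induced by $L$ on slices, which preserves finite limits. Conversely, $L$ is the fibre of $\widetilde L$ over the terminal object, so a relatively flat functor is a morphism of sites.
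\end{proof}

\begin{remark}
In condition (i) of Theorem \ref{thm:main}, the isomorphism has to be $\widetilde\phi$ itself. Let $p$ be the identity of the monoid $(\mathbb N,+)$ with the trivial topology. Let $f^*=L$ be the forgetful functor from $\mathbb N$-sets to sets, and let $\theta$ be the action of $1\in\mathbb N$. The corresponding $A$ is a morphism of sites with $C_p\circ\Sh(A)\cong f\cong C_{\pi_f}$. But $\theta$ is not invertible, so $A$ is not a morphism of local fibrations.
\end{remark}

\subsection{The indexed weak Diaconescu theorem}

An \emph{indexed weak geometric morphism} from $[f]$ to $[C_p]$ is a morphism of fibrations $(\DK/p^*)\to(\cF/f^*)$ having an indexed right adjoint. Arrows between them are natural transformations over $\CJ$. The statement below, together with the last assertion of Theorem \ref{thm:main}, gives Theorems 6.3.2 and 6.3.3 of \cite{BC25}. The description by pairs $(L,\theta)$ in its proof follows Subsection 6.2 of that paper.

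\begin{thm}
A functor of the form $\widetilde L$ is an indexed weak geometric morphism if and only if it is a morphism of fibrations. The category of indexed weak geometric morphisms from $[f]$ to $[C_p]$ is equivalent to the category of continuous morphisms of local fibrations $(\cD,K)\to((\cF/f^*l),J_f)$.
\end{thm}

\begin{proof}
In a canonical stack, reindexing along $h:Y\to X$ has a left adjoint $\Sigma_h$, given by composition, and the cocartesian arrows are those with invertible first component. A morphism of fibrations $M$ has an indexed right adjoint when its fibres $M_X$ have right adjoints which commute with reindexing. Passing to left adjoints, this says that each $M_X$ preserves colimits and that the canonical arrows $\Sigma_hM_Y\to M_X\Sigma_h$ are invertible. The latter condition means that $M$ preserves cocartesian arrows. Every $\widetilde L$ has both properties, which proves the first assertion.

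Conversely, suppose that $M$ has both properties. Let $L=M_1$, and let $\theta_X$ be the structure arrow of $M(p^*X,X,1)$. Consider the arrows
\[
(U,1,!)\xleftarrow{\ (1,\,!)\ }(U,X,\alpha)\xrightarrow{\ (\alpha,\,1)\ }(p^*X,X,1).
\]
The left one is cocartesian, so it identifies the first component of $M(U,X,\alpha)$ naturally with $LU$. Functoriality of $M$ then makes $\theta$ a natural transformation $Lp^*\Rightarrow f^*$. The right one shows that the structure arrow of $M(U,X,\alpha)$ is $\theta_X\circ L\alpha$. Hence $M\cong\widetilde L$.

In the same way, a transformation $\widetilde L\Rightarrow\widetilde{L'}$ over $\CJ$ is determined by its fibre $\sigma:L\Rightarrow L'$ over $1$, and the only condition on $\sigma$ is $\theta'\circ\sigma p^*=\theta$. So indexed weak geometric morphisms are equivalent to the pairs $(L,\theta)$ for which $\widetilde L$ is a morphism of fibrations. By Theorem \ref{thm:main}, these correspond under \eqref{eq:dict} to the continuous morphisms of local fibrations.
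\end{proof}

\subsection{Locally connected morphisms}

If $p$ is continuous, then $p^*X=X\circ p\op$, and $p^*$ has the left adjoint $p_!=\Sh(p)^*$. The morphism $C_p$ is \emph{locally connected} when this left adjoint is indexed, that is, when all the canonical arrows
\[
p_!(U\times_{p^*X}p^*Y)\longrightarrow p_!U\times_XY
\]
are invertible. Proposition 5.2.6 of \cite{BC25}, proved there by a separate zig-zag argument, is one more instance of Theorem \ref{thm:key}.

\begin{prop}
If the local fibration $p$ is continuous, then $C_p$ is locally connected.
\end{prop}

\begin{proof}
Take for $f$ the identity of $\CJ$, for $L$ the functor $p_!$, and for $\theta$ the counit. The arrows displayed above are then the $\nu(\alpha,h)$. Since $\eta_d$ is the unit at $ld$, the composite $\theta_{lpd}\circ L\eta_d$ is the identity of $lpd$. So every $\widetilde L\eta(u)$ is a square whose vertical sides are identities, and is therefore a pullback. Theorem \ref{thm:key} and (A) give the result.
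\end{proof}

\end{document}
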